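\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theo]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\pl}{\partial}
\newcommand{\nd}{\tfrac{n}{2}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\zerotr}{\mathop{\textrm{\upshape 0-Tr}}\nolimits}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[A short proof of the generalized Krein formula]{A short proof of the generalized Krein formula in even dimension}
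\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50, Secondary 47A40, 58J52, 11M36}

\begin{abstract}
For an even asymptotically hyperbolic metric in even dimension, Guillarmou proved that the zeta-regularized determinant of the scattering operator is meromorphic, found its divisor, and identified its phase with a renormalized trace of the spectral projector. We give a short proof. The trace identity comes from restricting one holomorphic function of two variables to two lines: on the first it vanishes by Green's formula, and on the second it is the trace of a product of two scattering operators. The divisor and the normalizing sign come from a finite rank modification of the resolvent.
\end{abstract}
\maketitle

\section{Introduction}

The formula of Birman and Krein \cite{BK} says that the phase of the scattering determinant is a spectral shift function, which plays for continuous spectrum the role of the eigenvalue counting function. On a general asymptotically hyperbolic manifold neither side has its usual meaning. There is no reference operator to subtract, and the scattering operator is not a trace class perturbation of the identity. Guillarmou \cite{G} showed that in even dimension both sides can be regularized so that the formula survives, and he deduced a functional equation for the Selberg zeta function. The aim of this note is a simpler proof of his theorem.\\

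We begin with the definitions. Let $\bar X$ be a compact manifold of dimension $n+1$, with interior $X$ and boundary $M$. A metric $g$ on $X$ is \emph{asymptotically hyperbolic} if, in a collar of $M$,
\[g=\frac{dx^2+h(x)}{x^2}\]
with $h(x)$ a smooth family of metrics on $M$. The function $x$, extended to be smooth and positive on $X$, is a \emph{geodesic boundary defining function}. Changing it changes $h_0=h(0)$ within its conformal class. The metric is \emph{even} if the Taylor series of $h(x)$ at $0$ has no odd powers, a condition independent of $x$ \cite[Lem.~2.1]{G1}. \emph{We assume that $n$ is odd and $g$ is even.}

The resolvent $R(\la)=(\Delta_g-\la(n-\la))^{-1}$ continues meromorphically from $\Re\la>\nd$ to $\cc$, and its poles are the \emph{resonances}. The multiplicity $m(\la_0)$ is the rank of $\Res_{\la_0}((2\la-n)R(\la))$ if $\la_0\neq\nd$, and the rank of $\Res_{\la_0}R(\la)$ if $\la_0=\nd$. The $0$-trace of an operator $K$ with smooth kernel is the finite part
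\[\zerotr K:=\mathrm{FP}_{s=0}\int_X x^sK(p,p)\,{\rm d}_g(p),\]
the integral being continued meromorphically from $\Re s\gg0$. By Stone's formula the spectral measure is $d\Pi(t^2)=\frac{i}{2\pi}(R(\nd+it)-R(\nd-it))$, and the \emph{generalized Krein function} is
\[\xi(z):=\int_0^z\zerotr\big(2t\,d\Pi(t^2)\big)\,dt .\]

\begin{theo}[Guillarmou]\label{th1}
The function $\zerotr(2t\,d\Pi(t^2))$ is well defined for $t>0$ and does not depend on $x$. It has a meromorphic extension to $\cc$ without real poles.
\end{theo}

Let $\Re\la=\nd$, $\la\ne\nd$. Each $f\in C^\infty(M)$ determines a solution $x^{n-\la}u_-+x^\la u_+$ of $(\Delta_g-\la(n-\la))u=0$ with $u_\pm\in C^\infty(\bar X)$ and $u_-|_M=f$. Put $\Sc(\la)f:=u_+|_M$. The \emph{scattering operator} is
\[S(\la):=c(\la)\Sc(\la),\qquad c(\la):=2^{2\la-n}\frac{\Gamma(\la-\nd)}{\Gamma(\nd-\la)} .\]
It continues to a meromorphic family of elliptic pseudo-differential operators of order $2\la-n$. Its zeta-regularized determinant $\det S(\la)$ is therefore defined at the real points $\la>\nd$ where $S$ is regular and invertible.

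By Graham--Zworski \cite[Prop.~3.6, Th.~1]{GZ}, for $k\in\nn$ the operator $S(\nd+k)$ is the sum of a differential operator $P_k$ and a smoothing operator, which vanishes unless $\frac{n^2}4-k^2$ is an eigenvalue of $\Delta_g$. If $g$ is Poincar\'e--Einstein, $P_k$ is the $k$-th GJMS conformal Laplacian. The main theorem of \cite{G} is the following.

\begin{theo}[Guillarmou]\label{th2}
The function $\det S(\la)$ has a meromorphic extension to $\cc$, which is the same for all $h_0$ in the conformal class. Its order at $\la_0\in\cc$, zeros being counted positively, is
\begin{equation}\label{div}
m(n-\la_0)-m(\la_0)+\begin{cases}\pm\dim\ker P_k&\text{if }\la_0=\nd\pm k,\ k\in\nn,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The function $e^{-2\pi i\xi(z)}$ extends meromorphically to $\cc$, and
\begin{equation}\label{krein}
\det S(\nd+iz)=(-1)^{m(n/2)}e^{-2\pi i\xi(z)} .
\end{equation}
In particular $\det P_k=(-1)^{m(n/2)}e^{-2\pi i\xi(-ik)}$ when $\frac{n^2}4-k^2$ is not an eigenvalue of $\Delta_g$, with the convention that $\det P_k=0$ if $\ker P_k\neq0$.
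\end{theo}

In \cite{G}, formula \eqref{div} is written with $S(\nd+k)$, which is identified there with $P_k$. When $\frac{n^2}4-k^2$ is an eigenvalue it should be read with the differential operator, as in \cite[Prop.~2.1]{GN}, the result used in \cite{G} at such points.\\

The proof in \cite{G} expands the boundary integrals of a Maass--Selberg relation term by term. It compares the outcome with a kernel formula, established for the purpose, for the Kontsevich--Vishik trace of a product of log-polyhomogeneous operators. We do neither computation. If $E(\la)$ is the Poisson kernel, we consider
\[W(\la,\mu,s)=\int_{X\times M}x^sE(\la)E(\mu)\]
and show that $H(s,t)=(s+t)W(\la+t,n-\la,s)$ is holomorphic near the origin. Green's formula gives $H(0,t)=0$. Continuation from a region where everything converges gives $H(-t,t)=\TR(\Sc(\la+t)\Sc(n-\la))$, where $\TR$ is the Kontsevich--Vishik trace. The trace identity is then the chain rule.

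The other steps are also shortened. The parity of the Poisson kernel, obtained in \cite{G} by going through the parametrix construction, follows from the maximum principle. The divisor and the sign in \eqref{krein} follow from linear algebra. Thus we need neither the multiplicative anomaly formula, nor Gohberg--Sigal theory, nor the comparison of resonances with scattering poles developed in \cite{GuZ,BP,G2,GN}. Our inputs are Seeley's complex powers and the basic scattering theory listed in \S\ref{known}, all of which \cite{G} uses too.

Several ideas are borrowed. The notion of regular parity, the observation that it removes the critical term in odd dimension, and the argument for conformal invariance are those of \cite{G}, which builds on Kontsevich--Vishik \cite{KV}. The identity $H(0,t)=0$ is the analogue of Zagier's observation \cite{Za} that the renormalized integral of a product of two Eisenstein series vanishes. A second spectral parameter was used by Guillarmou--Moroianu--Park \cite{GMP} to continue a trace of Dirac scattering operators. Section \ref{sec4} adapts the classical Weinstein--Aronszajn determinant \cite[\S IV.6]{Ka}, and the classical expression of a relative scattering determinant as a quotient of two perturbation determinants.

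Section \ref{sec2} collects what is needed about traces and determinants, Section \ref{sec3} proves the trace identity, and Section \ref{sec4} deduces both theorems.\\

\textbf{Notations}: $\Tr$ and $\det_{\rm Fr}$ are the operator trace and the Fredholm determinant. Operators are identified with their kernels by means of the Riemannian densities ${\rm d}_g$ and ${\rm d}_{h_0}$, and $A^t$ is the transpose of $A$ for the bilinear pairings.

\section{The KV-Trace and operators of regular parity}\label{sec2}

The content of this section is essentially due to Kontsevich and Vishik \cite{KV}.

\subsection{Regular parity}
Let $A$ be a classical pseudo-differential operator of order $a\in\cc$ on $M$. Its local symbols have expansions $\sigma\sim\sum_{j\ge0}\sigma_j$, with $\sigma_j(y,\eta)$ homogeneous of degree $a-j$ in $\eta$. We say that $A$ has \emph{regular parity}, and write $A\in\Psi^a_{\rm reg}$, if
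\[\sigma_j(y,-\eta)=(-1)^j\sigma_j(y,\eta)\qquad\text{for }0\le j\le n .\]
Differentiating in $\eta$, or multiplying by a component of $\eta$, changes the degree by one and reverses the parity. The formulas of the symbol calculus thus show that regular parity is preserved by changes of chart, transposes, products, and inverses of elliptic operators.

A family of such operators, of order $a$ depending affinely on some complex parameters, is \emph{holomorphic} if $\langle\eta\rangle^{-a}\sigma$ is holomorphic with values in classical symbols of order $0$, and the kernel is holomorphic with values in smooth functions off the diagonal. Products of holomorphic families are holomorphic.

Call $A\in\Psi^a_{\rm reg}$ \emph{admissible} if $a>0$, $\sigma_0>0$ and $A$ is invertible. Only finitely many eigenvalues then lie outside any sector around $\rr_+$, so some ray other than $\rr_+$ misses the spectrum. Cutting along it, with the logarithm real on $\rr_+$, Seeley \cite{Se} constructs the powers $A^{-s}$ as a holomorphic family of order $-as$. Their homogeneous terms are contour integrals in $w$ of $w^{-s}b_j$, where
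\[b_0=(\sigma_0-w)^{-1},\qquad b_j=-b_0\sum_{|\beta|+k+l=j,\ l<j}\frac1{\beta!}\,\pl_\eta^\beta\sigma_k\,D_y^\beta b_l .\]
By induction $b_j$ has parity $(-1)^j$ for $j\le n$, so $A^{-s}$ has regular parity. This applies in particular to
\[Q:=1+\Delta_{h_0}.\]

\subsection{The trace}
Choose a finite partition of unity $(\varphi_i)$, and functions $\psi_i$ supported in charts and equal to $1$ near the support of $\varphi_i$. Let $A\in\Psi^a_{\rm reg}$ with $a\notin\zz\setminus\{0\}$, and let $\sigma^i$ be the full symbol of $\varphi_iA\psi_i$. For $N>\Re a+n$ put
\begin{equation}\label{TR}
\TR A:=\sum_i\int\bigg(\int_{\rr^n}\Big(\sigma^i-1_{|\eta|\ge1}\sum_{j<N}\sigma^i_j\Big)d\eta-\sum_{j<N,\ j\ne n}\frac{\int_{|\eta|=1}\sigma_j^i}{a+n-j}\bigg)\frac{dy}{(2\pi)^n}.
\end{equation}
The omitted term $j=n$ has numerator zero, because $n$ is odd. Integration in polar coordinates then shows that \eqref{TR} does not depend on $N$.

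\begin{lem}\label{trace}
(i) $\TR$ is linear and continuous on $\Psi^a_{\rm reg}$. It equals $\Tr$ if $\Re a<-n$, and on smoothing operators.

(ii) It is holomorphic along holomorphic families with order outside $\zz\setminus\{0\}$.

(iii) $\TR(BAB^{-1})=\TR A$ if $B$ is elliptic, invertible and of regular parity.

(iv) $\TR f=0$ if $f$ is multiplication by a smooth function.
\end{lem}
\textsl{Proof}: (i) and (ii) are read off from \eqref{TR}. For $\Re u\ll0$ we have $\Tr(BAQ^uB^{-1})=\Tr(AQ^u)$, and continuation to $u=0$ gives (iii). In (iv) the symbol does not depend on $\eta$, and the volume of the unit ball is $1/n$ times the area of the unit sphere. \qed\\

The same continuation shows that $\TR$ does not depend on the choices made.

\subsection{Determinants}
For admissible $A$, the function $\zeta_A(s)=\TR A^{-s}$ is holomorphic near $0$, and
\[\det A:=e^{-\zeta_A'(0)} .\]
This number depends only on the eigenvalues and their algebraic multiplicities. It does not depend on the cut, since moving the cut changes the logarithms of finitely many eigenvalues by $\pm2\pi i$.

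Let $A_\tau$ be a smooth path of admissible operators of a fixed order. For $\Re s\gg0$ one has the usual identity $\pl_\tau\Tr A_\tau^{-s}=-s\Tr(\dot A_\tau A_\tau^{-1-s})$. Seeley's construction depends smoothly on $\tau$, so by Lemma \ref{trace} this continues to $\pl_\tau\zeta_{A_\tau}(s)=-s\TR(\dot A_\tau A_\tau^{-1-s})$, where the last trace is holomorphic at $s=0$. Hence
\begin{equation}\label{var}
\pl_\tau\log\det A_\tau=\TR(\dot A_\tau A_\tau^{-1}).
\end{equation}

Let $\mathcal G$ be the group of invertible elements of $\Psi^0_{\rm reg}$ with principal symbol $1$. For $G\in\mathcal G$ put $\Det G:=\det(Q^{1/2}GQ^{1/2})/\det Q$.

\begin{lem}\label{Det}
(i) $\pl_\tau\log\Det G_\tau=\TR(\dot G_\tau G_\tau^{-1})$ along smooth paths in $\mathcal G$. In particular $\Det$ is holomorphic along holomorphic families in $\mathcal G$.

(ii) $\det(Q^{\nu/2}GQ^{\nu/2})=(\det Q)^\nu\Det G$ for all $\nu>0$.

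(iii) $\Det(FG)=\det_{\rm Fr}F\cdot\Det G$ if $F\in\mathcal G$ and $F-1$ is smoothing.
\end{lem}
\textsl{Proof}: by \eqref{var} and Lemma \ref{trace}(iii), the logarithmic derivative of $\det(Q^{\nu/2}G_\tau Q^{\nu/2})$ is $\TR(\dot G_\tau G_\tau^{-1})$ for every $\nu>0$. This gives (i). Since $G-1$ is compact, $1+\tau(G-1)$ is invertible for $\tau$ outside a discrete subset of $\cc$, so these operators provide a path from $1$ to $G$ in $\mathcal G$. The two sides of (ii) agree at $1$ and have the same logarithmic derivative along this path. The same argument with $1+\tau(F-1)$ proves (iii). \qed

\section{Krein's formula}\label{sec3}

\subsection{Resolvent, Poisson kernel and scattering operator}\label{known}
Let $\Omega$ be the set of $\la\notin\frac12\zz$ such that neither $\la$ nor $n-\la$ is a resonance. It is open and connected. We use the following facts, due to Mazzeo--Melrose \cite{MM}, Joshi--S\'a Barreto \cite{JSB}, Graham--Zworski \cite{GZ} and Guillarmou \cite{G1}; see also \cite[\S3]{G2}. Primed variables refer to the right factor of a product.\\

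\textbf{(A)} The family $R(\la):C_c^\infty(X)\to C^\infty(X)$ is symmetric, and meromorphic on $\cc$ with polar parts of finite rank. Off the diagonal of $\bar X\times\bar X$, the kernel $(xx')^{-\la}R(\la)$ is a meromorphic family of functions smooth up to the boundary. There are no eigenvalues in $[\frac{n^2}4,\infty)$ \cite{Ma,Bo}, and the only possible pole on $\Re\la=\nd$ is a simple pole at $\nd$.\\

\textbf{(B)} The Poisson kernel $E(\la):=(2\la-n)(x'^{-\la}R(\la))|_{x'=0}$, a function on $X\times M$, satisfies $\Delta_gE(\la)=\la(n-\la)E(\la)$. Near the diagonal of $M\times M$ take a chart and write
\[y=y'+z,\qquad r=(x^2+|z|^2)^{1/2},\qquad \theta=(x,z)/r,\qquad\rho=x/r,\]
so that $\theta$ lies in a closed hemisphere. For $\la\in\Omega$,
\begin{equation}\label{E}
E(\la)=x^\la\big(r^{-2\la}F_\la(r,\theta,y')+K_\la(x,z,y')\big),
\end{equation}
where $F_\la$ and $K_\la$ are smooth in their arguments and holomorphic in $\la$. The leading term $r^{-2\la}F_\la(0,\theta,y')$ is a multiple of $(x^2+|z|^2_{h_0(y')})^{-\la}$.\\

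\textbf{(C)} The operator $S(\la)$ is classical of order $2\la-n$, with principal symbol $|\eta|_{h_0}^{2\la-n}$. Near any point of $\cc$ it is a holomorphic family plus a smoothing polar part, and it has no pole in $\Omega$. Off the diagonal, the kernel of $\Sc(\la)$ is $(x^{-\la}E(\la))|_{x=0}$. Finally $\Sc(\la)^t=\Sc(\la)$, and
\begin{gather}
\Sc(\la)\Sc(n-\la)=1,\qquad E(\la)\Sc(n-\la)=E(n-\la),\label{fe}\\
(2\la-n)\big(R(\la)-R(n-\la)\big)=E(\la)E(n-\la)^t.\label{green}
\end{gather}

\subsection{Parity}
Let $\sum_jr^jF_{\la,j}(\theta,y')$ be the Taylor series of $F_\la$ at $r=0$.

\begin{lem}\label{parity}
For $j\le n$, the function $F_{\la,j}$ has parity $(-1)^j$ under $z\mapsto-z$. Moreover $S(\la)$ has regular parity.
\end{lem}
\textsl{Proof}: by analyticity we may assume that $\la\in\Omega$ is real and $\la>\nd$. Fix $y'$, and make $h_0(y')$ Euclidean by a linear change of $z$. The function $E_j:=x^\la r^{j-2\la}F_{\la,j}$ on the half-space $\hh^{n+1}=\{x>0\}$ is homogeneous of degree $j-\la$ in $(x,z)$. Expand the coefficients of
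\[\Delta_g-\la(n-\la)=-(x\pl_x)^2+\big(n-x\pl_x\log\sqrt{\det h}\big)x\pl_x+x^2\Delta_{h(x)}-\la(n-\la)\]
at $(x,z)=0$. This gives a series $\sum_{k\ge0}L_k$, where $L_k$ raises degrees by $k$ and $L_0=\Delta_{\hh^{n+1}}-\la(n-\la)$. As $g$ is even, $L_k$ is a combination of terms $x^{2i}z^\beta(x\pl_x)^l\pl_z^\gamma$ with $2i+|\beta|-|\gamma|=k$, so it has parity $(-1)^k$ in $z$. The term $x^\la K_\la$ only produces degrees at least $\la$, and $\la>n-\la$. Therefore
\[L_0E_j=-\sum_{k=1}^jL_kE_{j-k},\qquad j\le n .\]

By (B), $E_0$ is even. Let $1\le j\le n$, and assume the claim for smaller indices. Then $u(x,z):=E_j(x,z)-(-1)^jE_j(x,-z)$ satisfies $L_0u=0$ and $|u|\le Cx^\la r^{j-2\la}$. The positive function $v:=x^\la r^{-2\la}+x^\la+x^{n-\la}$ also satisfies $L_0v=0$, and
\[|u/v|\le C\min\big(r^j,\ r^{j-2\la},\ x^{2\la-n}r^{j-2\la}\big).\]
Since $0<j\le n<2\la$, the quotient $u/v$ tends to $0$ outside compact subsets of $\hh^{n+1}$. It solves ${\rm div}(v^2\nabla(u/v))=0$ for the hyperbolic metric, so it vanishes by the maximum principle. This proves the first claim.

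By (C), the homogeneous terms in the singularity of the kernel of $\Sc(\la)$ are the functions $|z|^{j-2\la}F_{\la,j}|_{\rho=0}$. Their degrees are not integers, so they extend uniquely to homogeneous distributions in $z$, of the same parity. Up to a density factor depending on $y'$, their Fourier transforms are the homogeneous terms of the right symbol of $\Sc(\la)$. This proves the second claim. \qed

\subsection{An integral of two Poisson kernels}
For $\la,\mu\in\Omega$ and $\Re s$ large, put
\[W(\la,\mu,s):=\int_{X\times M}x^sE(\la)E(\mu)\,{\rm d}_g\,{\rm d}_{h_0},\qquad\alpha:=s+\la+\mu-n .\]

\begin{lem}\label{poles}
The function $W$ extends meromorphically to $\Omega^2\times\cc$. Its poles lie on the hyperplanes $\alpha\in-\nn_0$ and $s\pm\la\pm\mu\in-\nn_0$, the signs being independent. The pole along $\alpha=0$ is at most simple, and there is no pole along $s-\la-\mu=-n$.
\end{lem}
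\textsl{Proof}: away from the diagonal of $M\times M$, the integrand is $x^{\alpha-1}$ times a smooth density on $\bar X\times M$. This only gives simple poles at $\alpha\in-\nn_0$.

Near the diagonal we localize with functions $\varphi(y')\chi(r)$, where $\chi=1$ near $0$. We write ${\rm d}_g\,{\rm d}_{h_0}=x^{-n-1}J\,dx\,dz\,dy'$ and $E(\la)=\rho^\la(r^{-\la}F_\la+r^\la K_\la)$. In polar coordinates we obtain four terms
\[\int_0^\infty r^{s\pm\la\pm\mu-1}\Big(\int\rho^{\alpha-1}b_{\pm\pm}(r,\theta,y')\,d\theta\,dy'\Big)dr ,\]
with $b_{\pm\pm}$ smooth, compactly supported and holomorphic in $(\la,\mu)$. By Taylor's formula in $\rho$, the inner integral is meromorphic in $\alpha$ with values in smooth functions of $r\ge0$, with simple poles at $-\nn_0$. By Taylor's formula in $r$, the outer integral adds simple poles at $s\pm\la\pm\mu=-j$, $j\in\nn_0$, whose residues are the coefficients of $r^j$ in the inner integral.

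Now $b_{--}=\varphi\chi JF_\la F_\mu$. For $j\le n$, the coefficient of $r^j$ in each factor has parity $(-1)^j$ in $z$, by Lemma \ref{parity} and the evenness of $g$. So the coefficient of $r^n$ in $b_{--}$ is odd in $z$. Its integral against $\rho^{\alpha-1}$ is zero for $\Re\alpha>0$, hence for all $\alpha$. \qed

\begin{lem}\label{two}
Let $\la,\mu\in\Omega$.

(i) If $\la\pm\mu\notin\zz$, then $W(\la,\mu,0)=0$.

(ii) If $2(\la+\mu)\notin\zz$, then $\Res_{s=n-\la-\mu}W(\la,\mu,s)=\TR\big(\Sc(\la)\Sc(\mu)\big)$.
\end{lem}
\textsl{Proof}: (i) Let $V=\nabla^g\log x$, which equals $x\pl_x$ near $M$. For $\Re s\gg0$ Green's formula has no boundary term, and it gives
\[(\la-\mu)(n-\la-\mu)\,W=s\int_{X\times M}x^s\big(E(\mu)\,VE(\la)-E(\la)\,VE(\mu)\big)\,{\rm d}_g\,{\rm d}_{h_0}.\]
The field $x\pl_x$ is smooth in $(r,\theta)$ and $x\pl_xr=\rho^2r$, so $VE(\la)$ also has the form \eqref{E}. As in Lemma \ref{poles}, the integral on the right is therefore meromorphic, with poles only where $s\pm\la\pm\mu\in\zz$. It is regular at $s=0$, and (i) follows.

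(ii) On the hyperplane $\alpha=0$, the numbers $s\pm\la\pm\mu$ are $n$, $n-2\la$, $n-2\mu$ and $n-2(\la+\mu)$. None of them lies in $-\nn_0$. Both sides of (ii) are thus holomorphic on the connected set $\{(\la,\mu)\in\Omega^2:2(\la+\mu)\notin\zz\}$, and we may assume that $\Re\la<0$ and $\Re\mu<0$.

In that case $x^{-\la}E(\la)$ is continuous on $\bar X\times M$ by \eqref{E}. Its boundary value is the kernel of $\Sc(\la)$, an operator whose order has real part less than $-n$. The same holds for $\mu$. So the integrand of $W$ is $x^{\alpha-1}$ times a continuous density, the integral converges for $\Re\alpha>0$, and
\[\lim_{\alpha\downarrow0}\alpha W=\int_{M\times M}\Sc(\la;y,y')\Sc(\mu;y,y')\,{\rm d}_{h_0}{\rm d}_{h_0}=\Tr\big(\Sc(\la)\Sc(\mu)\big).\]
This is (ii). \qed

\subsection{The trace identity}

\begin{theo}\label{main}
For $\la\in\Omega$ the following $0$-trace exists, and
\[\zerotr\big((n-2\la)(R(\la)-R(n-\la))\big)=\pl_t\big|_{t=0}\TR\big(\Sc(\la+t)\Sc(n-\la)\big).\]
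\end{theo}
\textsl{Proof}: the function $T(t):=\TR(\Sc(\la+t)\Sc(n-\la))$ is holomorphic near $0$, by Lemmas \ref{trace} and \ref{parity}. At $\mu=n-\la$, $s=0$, the numbers $s\pm\la\pm\mu$ are $\pm n$ and $\pm(2\la-n)$, and the last two are not integers. By Lemma \ref{poles}, the only pole of $W$ through this point is the simple pole along $\alpha=0$. Hence
\[H(s,t):=(s+t)\,W(\la+t,n-\la,s)\]
is holomorphic near $(0,0)$. Lemma \ref{two} gives
\[H(0,t)=0,\qquad H(-t,t)=T(t)\]
for small $t\ne0$, and so for $t=0$ as well. It follows that $W(\la,n-\la,s)=H(s,0)/s$ is holomorphic at $s=0$, with value $\pl_sH(0,0)=-T'(0)$. By \eqref{green}, this value is the $0$-trace of $(2\la-n)(R(\la)-R(n-\la))$. \qed

\section{The scattering determinant}\label{sec4}

\subsection{Continuation of the determinant}
Put $\nu=\la-\nd$ and
\[\St(\la):=Q^{-\nu/2}S(\la)Q^{-\nu/2},\qquad D(\la):=(\det Q)^\nu\Det\St(\la).\]
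By (C) and Lemma \ref{parity}, $\St$ is a holomorphic family in $\mathcal G$ wherever $S$ is regular and invertible, in particular on $\Omega$. By Lemma \ref{Det}, $D$ is holomorphic and non-zero there, and $D(\la)=\det S(\la)$ when moreover $\la>\nd$ is real.

\begin{prop}\label{logder}
For $\la\in\Omega$,
\[D'(\la)/D(\la)=\zerotr\big((n-2\la)(R(\la)-R(n-\la))\big).\]
The product $D(\la)D(n-\la)$ is a non-zero constant, and $D$ does not depend on $x$.
\end{prop}
\textsl{Proof}: the function $Y(u,t,v):=\TR(Q^u\St(\la+t)Q^v\St(\la)^{-1})$ is holomorphic near the origin, where it equals $\TR1=0$. Lemma \ref{trace}(iii) gives $Y(u,0,0)=Y(0,0,u)=\zeta_Q(-u)$ and
\[T(t)=\frac{c(\la)}{c(\la+t)}\,Y\Big(\frac t2,t,\frac t2\Big).\]
Hence $T'(0)=\log\det Q+\TR(\St'\St^{-1})=D'/D$, and Theorem \ref{main} gives the formula. Its right side is invariant under $\la\mapsto n-\la$, so $D(\la)D(n-\la)$ is constant.

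If $h_0$ is replaced by $e^{2\omega}h_0$, the definition of $S(\la)$ shows that it becomes $e^{-\la\omega}S(\la)e^{(n-\la)\omega}$. This is conjugate to $e^fS(\la)$ with $f=(n-2\la)\omega$. For real $\la>\nd$ in $\Omega$, \eqref{var} gives $\pl_\tau\log\det(e^{\tau f}S(\la))=\TR f=0$. So $D$ is unchanged at these points, hence everywhere. \qed

\subsection{Removing a resonance}
It remains to study $D$ near the points outside $\Omega$.

\begin{lem}\label{remove}
Let $\la_0\in\cc$. There are $N\in\nn$, a linear map $a:\cc^N\to C_c^\infty(X)$ and a constant $N\times N$ matrix $B$ such that
\[q(\la):=B+a^tR(\la)a,\qquad R_q:=R-Ra\,q^{-1}a^tR\]
have the following property. At each $\la_1\in\{\la_0,n-\la_0\}$, the family $R_q$ is holomorphic and $\det q$ has order $-m(\la_1)$.
\end{lem}
\textsl{Proof}: suppose first that $\la_1\ne\nd$. In the local coordinate $w=\la(n-\la)-\la_1(n-\la_1)$, write $R=R_{\rm h}+\sum_{j\ge1}A_jw^{-j}$ with $R_{\rm h}$ holomorphic. With $L=\Delta_g-\la_1(n-\la_1)$, the identities $(L-w)R=R(L-w)=1$ give $LA_j=A_jL=A_{j+1}$. So $L$ restricts to a nilpotent map $\mathcal N$ of the range $\mathcal V$ of $A_1$, a space of dimension $m(\la_1)$. If $\iota:\mathcal V\to C^\infty(X)$ is the inclusion, then
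\[R=R_{\rm h}+\iota\,(w-\mathcal N)^{-1}A_1 .\]
If $\la_1=\nd$ the pole is at most simple, and the same formula holds with $w=\la-\nd$ and $\mathcal N=0$.

Take enough test functions for $A_1a:\cc^N\to\mathcal V$ to be onto and $a^t\iota$ to be one-to-one, at both points $\la_1$. Consider the holomorphic block matrix
\[\begin{pmatrix}R_{\rm h}&R_{\rm h}a&\iota\\ a^tR_{\rm h}&B+a^tR_{\rm h}a&a^t\iota\\ A_1&A_1a&\mathcal N-w\end{pmatrix},\]
and let $\mathcal M(\la)$ be its lower right $2\times2$ block, acting on $\cc^N\oplus\mathcal V$. If $B+a^tR_{\rm h}(\la_1)a=C^{-1}$, then
\[\det\mathcal M(\la_1)=\det(\mathcal N-A_1a\,C\,a^t\iota)/\det C .\]
The map $C\mapsto A_1a\,C\,a^t\iota$ is onto ${\rm End}(\mathcal V)$, so $\det\mathcal M(\la_1)$ is a non-zero polynomial in $B$. Choose $B$ so that it is non-zero at both points $\la_1$.

The Schur complement of $\mathcal N-w$ in the full matrix is $\big(\begin{smallmatrix}R&Ra\\ a^tR&q\end{smallmatrix}\big)$. Therefore $\det\mathcal M=(-w)^{m(\la_1)}\det q$, which gives the order of $\det q$. Eliminating $q$ next, we see that $R_q$ is the Schur complement of $\mathcal M$ in the full matrix. It is thus holomorphic at $\la_1$. \qed\\

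Put $\kappa=(2\la-n)^{-1}$ and $e=a^tE(\la):C^\infty(M)\to\cc^N$. We define
\[\Sc_q:=\Sc-\kappa\,e^tq^{-1}e,\]
and we form $S_q$, $\St_q$, $D_q$ from $\Sc_q$ as $S$, $\St$, $D$ were formed from $\Sc$. The difference $\Sc_q-\Sc$ is a meromorphic family of smoothing operators. By (B) and (C), the kernel of $S_q$ off the diagonal is
\begin{equation}\label{kerq}
(2\la-n)\,c(\la)\,\big((xx')^{-\la}R_q(\la)\big)\big|_{x=x'=0}.
\end{equation}

\begin{lem}\label{relative}
One has $\Sc_q(\la)\Sc_q(n-\la)=1$ and
\[D(\la)=D_q(\la)\,\frac{\det q(\la)}{\det q(n-\la)} .\]
\end{lem}
\textsl{Proof}: write $\check f(\la)=f(n-\la)$. From \eqref{fe}, \eqref{green} and their transposes,
\[e\check\Sc=\check e,\qquad\Sc\check e^t=e^t,\qquad q-\check q=\kappa\,e\check e^t=\kappa\,\check ee^t .\]
Hence $\Sc_q\check\Sc=1-\kappa\,e^tq^{-1}\check e$ and $\Sc_q\check e^t=e^tq^{-1}\check q$. As $\check\Sc_q=\check\Sc+\kappa\,\check e^t\check q^{-1}\check e$, this gives $\Sc_q\check\Sc_q=1$. Also
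\[{\det}_{\rm Fr}(\St_q\St^{-1})={\det}_{\rm Fr}(\Sc_q\check\Sc)=\det(1-\kappa\,q^{-1}\check ee^t)=\det(q^{-1}\check q),\]
and Lemma \ref{Det}(iii) gives the second formula. \qed

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}
We first show that $D$ is meromorphic at each $\la_0$, of order \eqref{div}. Since $D(\la)D(n-\la)$ is constant, we may assume that $\Re\la_0\ge\nd$. Choose $q$ by Lemma \ref{remove}. The quotient in Lemma \ref{relative} has order $m(n-\la_0)-m(\la_0)$ at $\la_0$, so only $D_q$ has to be examined.

By (A), $(xx')^{-\la}R_q$ is meromorphic up to the boundary, off the diagonal. Its polar parts at $\la_0$ and $n-\la_0$ vanish in the interior, hence on the boundary too. The last factor of \eqref{kerq} is thus holomorphic at these two points. By (C) the polar parts of $S_q$ have smooth kernels, so they are determined by \eqref{kerq}. Now $c$ has simple zeros at $\nd+\nn$, simple poles at $\nd-\nn$, and no other zeros or poles. It follows that $S_q$ is holomorphic at $\la_0$. Its inverse $S_q(n-\la)$ is holomorphic at $\la_0$ as well, unless $\la_0\in\nd+\nn$, in which case it has at most a simple pole.\\

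\emph{The case $\la_0\notin\nd+\nn$.} Here $\St_q$ is a holomorphic family in $\mathcal G$ near $\la_0$, so $D_q$ is holomorphic and non-zero at $\la_0$.\\

\emph{The case $\la_0=\nd+k$.} The kernel \eqref{kerq} vanishes at $\la_0$. The smoothing operator $S_q(\la_0)-P_k$ is therefore supported on the diagonal, and $S_q(\la_0)=P_k$. Write
\[\St_q=G_0+(\la-\la_0)G_1+\cdots,\qquad\St_q^{-1}=(\la-\la_0)^{-1}U_{-1}+U_0+\cdots .\]
Then $G_0U_{-1}=0$ and $U_{-1}G_1+U_0G_0=1$. The first relation shows that $U_{-1}$ is smoothing, since $G_0$ is elliptic. The two together show that $U_{-1}G_1$ is a projection onto $\ker G_0$. Hence $D_q'/D_q=\log\det Q+\TR(\St_q'\St_q^{-1})$ has at most a simple pole at $\la_0$, with residue
\[\Tr(G_1U_{-1})=\dim\ker G_0=\dim\ker P_k .\]
So $D_q$ is holomorphic at $\la_0$ and vanishes to this order. This proves \eqref{div}.\\

Next we compute $D(\nd)$, taking $\la_0=\nd$. The kernel \eqref{kerq} vanishes there because of the factor $2\la-n$. So $S_q(\nd)$ is a differential operator of order $0$ with principal symbol $1$, that is, the identity. Thus $D_q(\nd)=1$, and since $\det q$ has order $-m(\nd)$,
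\[D(\nd)=\lim_{\la\to n/2}\frac{\det q(\la)}{\det q(n-\la)}=(-1)^{m(n/2)} .\]

By \eqref{div} and (A), $D$ has no zero or pole on $\Re\la=\nd$. For $t>0$, Proposition \ref{logder} reads
\[\zerotr\big(2t\,d\Pi(t^2)\big)=-\frac1{2\pi}\,\frac{D'}{D}(\nd+it).\]
As $D$ is meromorphic and independent of $x$, Theorem \ref{th1} follows. Integration from $0$ to $z$ gives $D(\nd+iz)=D(\nd)e^{-2\pi i\xi(z)}$, which is \eqref{krein} and provides the extension of $e^{-2\pi i\xi}$.

Finally, suppose that $\frac{n^2}4-k^2$ is not an eigenvalue, so that $S(\nd+k)=P_k$ and $m(\nd+k)=0$. If $P_k$ is invertible, then $D(\nd+k)=\det P_k$ by Lemma \ref{Det}(ii). If not, $D(\nd+k)=0$ by \eqref{div}. Taking $z=-ik$ in \eqref{krein} completes the proof of Theorem \ref{th2}. \qed

\begin{remark}
Apart from (A)--(C), we used only the absence of odd powers up to $x^n$ in $h(x)$. Under this weaker assumption (A)--(C) hold away from $-\nn\cup(n+\nn)$ by \cite{G1}. The same proof then gives both theorems with $\la$ restricted to the complement of this set, which is the variant stated in \cite{G}.
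\end{remark}

\subsection{The Selberg zeta function}
For completeness we recall how \cite{G} obtains the functional equation. Let $X=\Gamma\backslash\hh^{n+1}$ be convex co-compact, with Selberg zeta function $Z$ and Euler characteristic $\chi(\bar X)$. Patterson--Perry \cite[\S6 and Appendix]{PP} (see also \cite[\S2.4]{GN}) show that $Z$ vanishes to order $m(\nd)$ at $\nd$, and that for real $z\neq0$
\begin{gather*}
2\pi\xi_X'(z)=\frac{Z'}Z(\nd+iz)+\frac{Z'}Z(\nd-iz)+2\pi\chi(\bar X)\,\xi_{\hh^{n+1}}'(z),\\
\xi'_{\hh^{n+1}}(z)=\frac{(-1)^{\frac{n+1}2}}{n!}\,\frac{\Gamma(\nd+iz)\Gamma(\nd-iz)}{\Gamma(iz)\Gamma(-iz)} .
\end{gather*}

\begin{cor}[Guillarmou]
For such a quotient,
\[\frac{Z(\nd-iz)}{Z(\nd+iz)}=\frac{\det S_X(\nd+iz)}{\big(\det S_{\hh^{n+1}}(\nd+iz)\big)^{\chi(\bar X)}} .\]
\end{cor}
\textsl{Proof}: by \eqref{krein} the two sides have the same logarithmic derivative. Both equal $(-1)^{m(n/2)}$ at $z=0$, because $\nd$ is not a resonance of $\hh^{n+1}$. \qed

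\end{document}
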